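# A direct proof of the Haagerup–Pop theorem on traceless C\*-algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a shorter proof of Pop's theorem that every element of a unital C\*-algebra without tracial states is a sum of a bounded number of commutators. It rests on one observation: a normalized functional separating the convex set $\{\sum b_ib_i^* : \sum b_i^*b_i=1\}$ from the open unit ball is automatically a tracial state. This gives Haagerup's criterion at once, with no approximation, error estimate or renormalization.

## 1. The theorem and its known proofs

Throughout, $A$ is a nonzero unital C\*-algebra and $[x,y]=xy-yx$. A *self-commutator* (Pop's "self-adjoint commutator") is an element $[c^*,c]$.

**Theorem (Haagerup, Pop).** *The following are equivalent.*

1. *$A$ has no tracial state.*
2. *There are $n\ge2$ and $b_1,\dots,b_n\in A$ with $\sum b_i^*b_i=1$ and $\|\sum b_ib_i^*\|<1$.*
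3. *There is $n\ge2$ such that every element of $A$ is a sum of $n$ commutators and every positive element is a sum of $n$ self-commutators.*

*Moreover, any $n$ that works in (2) works in (3).*

**Previous work.** Fack [3] obtained finite commutator decompositions when the unit is properly infinite.

Haagerup [4, Lemma 2.1] proved (1)⇔(2). He takes two isometries with orthogonal ranges in the properly infinite von Neumann algebra $A^{**}$ and approximates them from $A$. He then passes from weak to norm approximation by convexity, and renormalizes.

Pop [8] added (3) and avoided the bidual. He first approximates $1$ by a sum of self-commutators, and then corrects the approximating family until it satisfies (2).

Pop's is the simplest proof I know of. The survey [6, §3] describes the bidual argument and refers to Pop for a short self-contained proof. The recent account [1, Theorem 1.13] cites the same two sources for the theorem.

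**What is new.** The main contribution is the direct proof of (1)⇒(2), the implication that occupies most of Pop's argument. For (2)⇒(3) I keep Pop's geometric series and commutator identities, but obtain convergence from the order on $A$, without the norm formula for positive maps. Section 2 is the entire proof. Section 3 compares it with Pop's, and Section 4 gives two complements that the proof does not use.

The use of Hahn–Banach to produce traces goes back at least to Cuntz and Pedersen [2]. Convexity of sets of sums of this kind is also used in [4].

**Background.** Besides basic properties of positive elements, we use three textbook facts. Pop's proof also needs all three, the first in its extension form.

- *Hahn–Banach.* If a nonempty convex subset $K$ of a normed space misses the open unit ball, there is a linear functional $\varphi$ with $\|\varphi\|\le1$ and $\operatorname{Re}\varphi\ge1$ on $K$ [9, Theorem 3.4(a)].
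- A linear functional on $A$ with $\|\varphi\|=\varphi(1)=1$ is a state [7, Corollary 3.3.4].
- A state with $\varphi(a^*a)=\varphi(aa^*)$ for all contractions $a$ is tracial, by scaling and polarization.

## 2. The proof

**(1)⇒(2).** Consider
$$
K=\Big\{\sum_{i=1}^n b_ib_i^*\ :\ n\ge2,\ b_i\in A,\ \sum_{i=1}^n b_i^*b_i=1\Big\}.
$$
This set is convex, since two admissible families $(b_i)$ and $(c_j)$ combine into the admissible family $(\sqrt t\,b_i,\ \sqrt{1-t}\,c_j)$ for $0\le t\le1$. The pair $\big(a,\ (1-a^*a)^{1/2}\big)$ shows that
$$
1+aa^*-a^*a\in K\qquad\text{whenever }\|a\|\le1. \tag{$*$}
$$

If (2) fails, then $K$ misses the open unit ball, so there is $\varphi$ with $\|\varphi\|\le1$ and $\operatorname{Re}\varphi\ge1$ on $K$. Since $1\in K$, we have $\varphi(1)=1$, so $\varphi$ is a state. Now $(*)$ gives $\varphi(aa^*)\ge\varphi(a^*a)$ for every contraction $a$, and replacing $a$ by $a^*$ gives equality. Thus $\varphi$ is a tracial state.

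**(2)⇒(3).** Put $\Phi(y)=\sum_{i=1}^n b_iyb_i^*$ and $q=\|\Phi(1)\|<1$. The map $\Phi$ is linear, continuous and order preserving. Hence
$$
0\le\Phi^k(a)\le q^k\|a\|\,1\qquad(a\ge0,\ k\ge0).
$$
So $x=\sum_{k\ge0}\Phi^k(a)$ converges for every $a\ge0$, and by linearity for every $a\in A$. Telescoping and using $\sum b_i^*b_i=1$, we get
$$
a=x-\Phi(x)=\sum_{i=1}^n[b_i^*,\,b_ix].
$$
If $a\ge0$, then $x\ge0$, and with $c_i=b_ix^{1/2}$ we get
$$
a=x-\Phi(x)=\sum_{i=1}^n[c_i^*,c_i].
$$

**(3)⇒(1).** A tracial state vanishes on commutators, so by (3) it would vanish at $1$. ∎

In particular, if $A$ contains isometries $v_1,v_2$ with orthogonal ranges, then $b_i=v_i/\sqrt2$ gives $n=2$. Every element is then a sum of two commutators, every positive element a sum of two self-commutators, and every self-adjoint element a sum of four. This recovers [8, Remark 3].

## 3. Comparison with Pop's proof

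Pop's proof of (1)⇒(2) has five steps.

- **(a)** Introduce the real space $R$ of finite sums of self-commutators, and prove $\operatorname{dist}(1,R)<1$ by defining a functional on $\mathbb R1+R$ and extending it.
- **(b)** Choose $a_1,\dots,a_m$ with $t_0=\|1-\sum[a_i^*,a_i]\|<1$, and convert this bound into an operator inequality.
- **(c)** Put $k=\|\sum a_i^*a_i\|$ and adjoin the element $(k-\sum a_i^*a_i)^{1/2}$.
- **(d)** Estimate $\sum a_ia_i^*$ for the enlarged family in terms of $t_0$ and $k$.
- **(e)** Rescale the family by $k^{-1/2}$.

Steps (b)–(e) are needed because the Hahn–Banach argument in (a) proves an intermediate statement, which must then be converted into (2).

In Section 2 the normalization $\sum b_i^*b_i=1$ is built into the convex set. An argument of about the length of (a) therefore proves (2) itself. The space $R$, the intermediate statement, the constants $t_0$ and $k$, both operator inequalities and the final rescaling disappear. All that survives of (b)–(e) is the test pair in $(*)$, which is the one-element case of Pop's device (c) and needs no estimate.

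For (2)⇒(3), Pop uses $\|\Phi\|=\|\Phi(1)\|$, which requires the Russo–Dye theorem or a matrix norm estimate. He then inverts $\mathrm{Id}-\Phi$ in the Banach algebra of operators on $A$. Summing the series on positive elements makes both steps unnecessary. This is a smaller saving than the first.

## 4. Two complements

### The optimal number in (3)

Starting from an expression of $1$ as a sum of $m$ self-commutators, Pop's construction yields (3) with $n=m+1$. The order argument of Section 2 also works when $\Phi$ is not a norm contraction, and this removes the extra term.

**Proposition.** *If $A$ has no tracial state, the least $n$ for which (3) holds is the least $m$ for which $1$ is a sum of $m$ self-commutators.*

*Proof.* Since $1$ is positive, every $n$ in (3) is at least $m$.

Conversely, write $1=\sum_{i=1}^m[a_i^*,a_i]$. Here $m\ge2$, since $a^*a=1+aa^*$ would contradict $\|a^*a\|=\|aa^*\|$. Put
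$$
s=\sum a_i^*a_i\ge1,\qquad b_i=a_is^{-1/2},\qquad q=1-\|s\|^{-1}\in[0,1).
$$
Then $\sum b_i^*b_i=1$, and the associated map $\Phi$ satisfies
$$
\Phi(s)=\sum a_ia_i^*=s-1\le qs.
$$
Every $a\ge0$ satisfies $a\le\|a\|s$, so $0\le\Phi^k(a)\le q^k\|a\|s$. The rest of the proof of (2)⇒(3) applies unchanged, with $n=m$. ∎

### The two remaining analytic steps

The proof uses one separation and one convergent series. Neither can be replaced by algebra alone.

**Separation.** Condition (2) plainly fails in the commutative algebra $\ell^\infty/c_0$. So (1)⇒(2) produces a nonzero bounded functional on $\ell^\infty/c_0$. The existence of such a functional is not provable in ZF with dependent choice [5]. Some principle such as Hahn–Banach is therefore needed.

**The series.** The implication (2)⇒(3) fails for \*-algebras of operators that are not closed. To see this, define isometries on $\ell^2(\{1,2,\dots\})$ by $v_1e_k=e_{2k-1}$ and $v_2e_k=e_{2k}$. Let $B$ be the \*-algebra generated by the operator-valued functions $zv_1$ and $zv_2$ on the circle $|z|=1$. The elements $zv_i/\sqrt2$ satisfy (2).

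Every word in the generators and their adjoints has the form $z^dw$, where $w$ is the matrix of a partially defined injection $k\mapsto2^dk+r$. For $d=1$ this map has at most one fixed point. Hence the coefficient of $z$ in any $y\in B$ has only finitely many nonzero diagonal entries. Let $\tau(y)$ be their sum.

For partial injections $f$ and $g$, the map $g$ is a bijection from the fixed points of $fg$ onto those of $gf$. So the linear functional $\tau$ vanishes on commutators of words, and hence on all commutators in $B$. But $\tau(zv_1)=1$, so (3) fails in $B$.
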